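\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Local closed-open morphisms and the perpetual stability of nearly integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a stability theorem for nearly integrable Hamiltonian systems which holds for all time and in every dimension. Perturb a uniformly convex integrable Hamiltonian by a time-periodic function of sup norm $\eps$, with no condition on its derivatives. Then every unperturbed torus, resonant or not, stays forever within $C\sqrt\eps$ of its initial position in Viterbo's spectral metric, and the perturbed flow stays forever within $C\sqrt\eps$ of an integrable flow. Consequently, a symplectic ball of capacity greater than $C\sqrt\eps$ is never carried off the tori that it initially meets. The estimate for a torus is optimal, and it only involves the Hamiltonian within distance $C\sqrt\eps$ of that torus. The main tool is a local form of the closed-open morphism.
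\end{abstract}

\tableofcontents

\section{Introduction and main results}

Our phase space is $T^*\T^n=\T^n\times\R^n$, where $\T^n=\R^n/\Z^n$, with angles $\theta$ and actions $I$. A smooth \textbf{Hamiltonian} $H(t,\theta,I)$ generates the flow $\varphi_H^t$ of the equations $\dot\theta=\partial_IH$, $\dot I=-\partial_\theta H$. It is called \textbf{periodic} if it has period $1$ in $t$. The time-one maps of compactly supported Hamiltonians form a group $\G$. For $P\in\R^n$ we write $T_P=\T^n\times\{P\}$.

If $H=h(I)$, then every torus $T_P$ is invariant. Two classical theories describe what remains of this for $H=h+f$, when $f$ is small together with many derivatives. KAM theory gives stability for all time, but only for Diophantine tori. Nekhoroshev's theorem \cite{N} covers all orbits, but only for a finite time. This restriction cannot be removed, because of Arnold diffusion \cite{Ar}. If only $\sup|f|$ is small, then $\dot I$ can be arbitrarily large and neither theory applies.

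The sup norm is, however, the natural norm for spectral invariants. These come in two kinds. The \textbf{closed} invariants are actions of periodic orbits, and the \textbf{open} invariants are actions of chords of a Lagrangian submanifold. They are compared by the closed-open morphism of P.~Albers \cite{Al}. G.~Chen \cite{Ch} constructed such a morphism for periodic Floer homology, and used it to bound the link spectral invariants of \cite{CHMSS}. He points out that the closed invariants are nearer to the dynamics, while the open ones can be computed by Lagrangian control, so that a comparison should have applications. This paper gives an application of that principle, with the ordinary closed-open morphism in arbitrary dimension, to the stability problem.

The open invariants define Viterbo's \textbf{spectral distance} $\gamma$ between Hamiltonian isotopic Lagrangian tori \cite{V1}. For example, the distance from $T_P$ to the graph $\{I=P+du(\theta)\}$ is $\max u-\min u$. Our main estimate says that if $h$ is uniformly convex, $f$ is periodic and $|f|\le\eps$, then
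\begin{equation}\label{eq:main}
\gamma\big(T_P,\varphi_{h+f}^t(T_P)\big)\le C\sqrt\eps\qquad\text{for all }P\in\R^n\text{ and all }t\in\R .
\end{equation}

Here is the idea. The torus $L=\varphi^t_H(T_P)$ is close to $T_P$ as soon as it is close to all of its translates in the angle direction. Take $q\approx\eps^{-1/2}$ and compose $\varphi_H^q$ with a translation. For a suitable choice of homotopy class, the action functional of the composition has a well around $T_P$, which goes at most $C\sqrt\eps$ below zero and is enclosed by a much higher wall. The well carries a cohomology class. This class survives conjugation by the flow without any loss, because conjugation does not change the actions of closed orbits. Its image under the closed-open morphism bounds the distance from $L$ to its translate.

\textbf{Relation to earlier work:} The elementary bound for the left side of \eqref{eq:main} is $2\eps|t|$. E.~Shelukhin's solution of Viterbo's conjecture for tori \cite{Sh} (see also \cite{GV,V3}) bounds it by a multiple of $\max|I-P|$ on $\varphi^t_H(T_P)$, which need not be small. To our knowledge, no bound that is uniform in $t$ and tends to zero with $\eps$ was known.

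Several ingredients are borrowed. The two lemmas of Section~\ref{sec:fibres} are versions of C.~Viterbo's inverse reduction inequality and of his averaging argument \cite{V3}; compare S.~Guillermou and N.~Vichery \cite{GV}. We prove the forms that we need. They rely on a theorem of A.~Kislev and Shelukhin \cite{KS}. Combining convexity with a rational approximation of the frequency is the basis of P.~Lochak's proof of Nekhoroshev's theorem \cite{Lo}; see also D.~Bernstein and A.~Katok \cite{BK}. Other locality properties of spectral invariants appear in \cite{Se,GT}. The integrable flow in Theorem~\ref{thm2} is that of Viterbo's homogenized Hamiltonian \cite{V2,MVZ}. For Gevrey perturbations, capacities of wandering domains were studied by L.~Lazzarini, J.-P.~Marco and D.~Sauzin \cite{LMS}. The new steps are Proposition~\ref{prop:co} and the argument of Section~\ref{sec:proof1}.

\paragraph{Coefficients} All cohomology groups are singular cohomology groups over $\Z/2\Z$.

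\subsection{Functions quadratic at infinity}

Let $X$ be a closed connected manifold. A smooth function $S:X\times\R^k\to\R$ is \textbf{quadratic at infinity} if, for some nondegenerate quadratic form $Q$ on $\R^k$, the function $S-Q$ and its differential are bounded. Put
\[
H^*(S;\lambda)=H^*\big(\{S<\lambda\},\{S<-R\}\big),\qquad R\gg0 .
\]
We use the same notation for the restriction of $S$ over a subset of $X$. Let $i$ be the index of $Q$. Then $H^*(S;\infty)$ is a free $H^*(X)$-module generated by the \textbf{unit} $e\in H^i(S;\infty)$.

Let $\ell_-(S)$ be the infimum of the levels $\lambda$ such that $e$ is nonzero in $H^*(S;\lambda)$. Define $\ell_+(S)$ in the same way, using the product of $e$ with the top class of $X$. One has $\ell_-(S)\le\ell_+(S)$ and $\ell_-(-S)=-\ell_+(S)$ \cite{V1}.

The \textbf{boundary depth} $\beta(S)$ is the infimum of the numbers $b>0$ such that, for every $\lambda$, the groups $H^*(S;\lambda)$ and $H^*(S;\infty)$ have the same image in $H^*(S;\lambda-b)$. Equivalently, it is the supremum of the lengths of the finite bars of $S$. It follows from the definitions that
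\begin{equation}\label{eq:vanish}
H^*(S;\lambda)\to H^*(S;\lambda-b)\ \text{ is zero if }\ \lambda\le\ell_-(S)\ \text{ and }\ b>\beta(S).
\end{equation}

\subsection{Closed and open spectral invariants}

Let $\psi\in\G$. Lift it to $\R^n\times\R^n$ so that it is the identity for large $|I|$, and write the lift as $(\theta,I)\mapsto(\Theta,I')$. The set
\[
\Gamma_\psi=\{(\Theta,I;\,I-I',\,\Theta-\theta)\}\subset T^*(\T^n\times\R^n)
\]
is a Lagrangian submanifold which equals the zero section for large $|I|$. Hence it extends to $T^*(\T^n\times S^n)$, where $S^n=\R^n\cup\{\infty\}$. We use the following known facts. For \ref{F1} see \cite{Si,Br,V1,Th}, and for \ref{F2}--\ref{F6} see \cite{V1,V2,MVZ}.

\begin{enumerate}[label=\textbf{F.\arabic*}]
\item\label{F1} $\Gamma_\psi$ has a generating function $S_\psi$ quadratic at infinity, which we normalize to have critical value $0$ over $I=\infty$. It is unique up to stabilization and fibre-preserving diffeomorphism. Along a smooth path in $\G$, it can be chosen to vary smoothly and to equal $Q$ plus a constant outside a compact set. If $\psi=\varphi_K^1$ with $K=K(I)$, then one can take $S_\psi=K$.

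\item\label{F2} The critical points of $S_\psi$ correspond to the fixed points of the lift of $\psi$, modulo $\Z^n$. If a path $\psi_s$ is generated by the compactly supported Hamiltonian $F_s$, then $\partial_sS_{\psi_s}=F_s(x)$ at the critical point corresponding to a fixed point $x$.

\item\label{F3} The restriction $S^P_\psi$ of $S_\psi$ over $\T^n\times\{P\}$ generates $\psi(T_P)$, regarded in $T^*\T^n$ through $(\theta,I)\mapsto(\theta,P-I)$. If $\psi=\varphi^1_H$, its critical values are the actions $\int_0^1(H-\langle I-P,\dot\theta\rangle)\,dt$ of the orbits from $T_P$ to $T_P$.
\end{enumerate}

The closed invariants are $c_\pm(\psi)=\ell_\pm(S_\psi)$, and the open invariants are $\ell^P_\pm(\psi)=\ell_\pm(S^P_\psi)$. They are continuous in $P$ and along smooth paths. The spectral norm and the spectral distance are
\[
\gamma(\psi)=c_+(\psi)-c_-(\psi),\qquad
\gamma_P(\psi)=\gamma\big(T_P,\psi(T_P)\big)=\ell_+^P(\psi)-\ell_-^P(\psi).
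\]
In this model, the \textbf{closed-open morphism} is the restriction map
\[
\mathcal{CO}:H^*(S_\psi;\lambda)\to H^*(S^P_\psi;\lambda).
\]

\begin{enumerate}[label=\textbf{F.\arabic*},start=4]
\item\label{F4} (Triangle inequality) $\ell^P_+(\varphi\psi)\le\ell_+^P(\varphi)+\ell_+^P(\psi)$ and $\ell^P_-(\psi)=-\ell^P_+(\psi^{-1})$. Hence $\ell_-^P$ is superadditive. The same holds for $c_\pm$.

\item\label{F5} (Lagrangian control) $\int_0^1\min_{T_P}H_t\,dt\le\ell^P_\pm(\varphi_H^1)\le\int_0^1\max_{T_P}H_t\,dt$.

\item\label{F6} (Invariance) The function $S^P_\psi(\theta,\xi)-S^P_g(\theta,\xi')$ has the same $\ell_\pm$ and the same $\beta$ as $S^P_{g^{-1}\psi}$.

\item\label{F7} (Kislev--Shelukhin \cite{KS}) If $S$ is quadratic at infinity and generates a Lagrangian Hamiltonian isotopic to the zero section of $T^*\T^n$, then $\beta(S)\le\ell_+(S)-\ell_-(S)$.
\end{enumerate}

The last fact is stated in \cite{KS} for filtered Floer homology, which agrees with the filtered homology of a generating function \cite{MO}.

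\subsection{Statements of main results}

Fix $P,\omega\in\R^n$, $E\in\R$, $r>0$ and $0<\eta\le1$. Put $C_n=2(\sqrt n+2)(40n+71)$. We consider two conditions on a Hamiltonian $H$.
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{A1} $H\le E$ on $T_P$.
\item\label{A2} $H\ge E+\langle\omega,I-P\rangle+\eta\,(|I-P|-r)$ wherever $|I-P|\le C_nr$.
\end{enumerate}

\begin{thm}\label{thm1}
Let $H$ be a compactly supported periodic Hamiltonian satisfying \ref{A1} and \ref{A2}. Then
\[
\gamma\big(T_P,\varphi_H^t(T_P)\big)\le C_nr\qquad\text{for all }t\in\R.
\]
\end{thm}

If the quantity $H-\langle\omega,I\rangle$ were conserved, then \ref{A1} and \ref{A2} would confine $\varphi_H^t(T_P)$ to $\{|I-P|\le r\}$. It is not conserved, but the spectral distance behaves as if it were. Nothing is assumed about $H$ where $|I-P|>C_nr$. By cutting off, the theorem therefore holds for any periodic $H$ with a complete flow that satisfies the two conditions.

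\begin{corollary}\label{cor:convex}
\begin{enumerate}
\item Let $\kappa>0$ and $0<\eps\le1/\kappa$. Suppose that on the region $|I-P|\le3C_n\sqrt{\eps/\kappa}$ we have
\[
H_0|_{T_P}=E_0,\qquad H_0\ge E_0+\langle\omega,I-P\rangle+\tfrac\kappa2|I-P|^2,\qquad|H-H_0|\le\eps,
\]
where $H$ is periodic and compactly supported. Then $\gamma_P(\varphi_H^t)\le3C_n\sqrt{\eps/\kappa}$ for all $t$.
\item Let $h(I)$ be quasi-convex at $P$, that is, $h''(P)$ is positive definite on $\ker dh(P)$. There are $C,\eps_0>0$ with the following property. If $0<\eps\le\eps_0$, $H$ is autonomous and compactly supported, and $|H-h|\le\eps$ where $|I-P|\le C\sqrt\eps$, then $\gamma_P(\varphi_H^t)\le C\sqrt\eps$ for all $t$.
\end{enumerate}
\end{corollary}

The first item with $H_0=h(I)$ gives \eqref{eq:main}. Note that $H_0$ does not have to be integrable, and that $\omega$ is arbitrary. The next corollary says that the moving torus keeps passing near every point of the initial one.

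\begin{corollary}\label{cor:box}
In the situation of Theorem~\ref{thm1}, let $t\in\R$, $\theta_0\in\T^n$ and $0<a\le\frac12$. Then $\varphi_H^t(T_P)$ meets the box $\{|\theta-\theta_0|<a,\ |I-P|<6C_nr/a\}$.
\end{corollary}

The remaining results concern the whole phase space. In both of them, $h:\R^n\to\R$ is smooth with $h''\ge\kappa>0$, the function $f$ is smooth and periodic with $|f|\le\eps\le1/\kappa$, and $H=h+f$. Put $C_n'=3(4n+10)C_n$.

\begin{thm}\label{thm2}
Suppose that $f$ has compact support. There is a continuous function $\overline H(I)$, equal to $h$ outside a compact set and satisfying $|\overline H-h|\le\eps$, with the following property. For every $t\in\R$ and every smooth function $G(I)$ equal to $h$ outside a compact set,
\[
\gamma\big(\varphi_H^t\circ\varphi_G^{-t}\big)\le C_n'\sqrt{\eps/\kappa}+2|t|\sup|G-\overline H|.
\]
\end{thm}

A continuous Hamiltonian has a flow in the $\gamma$-completion \cite{Hu}. In that language, the theorem says that $\varphi^t_H$ and $\varphi^t_{\overline H}$ are at distance at most $C_n'\sqrt{\eps/\kappa}$ for all $t$.

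\begin{thm}\label{thm3}
Suppose that the flow of $H$ is complete. Let $B\subset T^*\T^n$ be a symplectically embedded closed ball whose capacity $\pi(\text{radius})^2$ exceeds $C_n'\sqrt{\eps/\kappa}$. Then for every $t\in\R$ there is a torus $T_P$ which meets both $B$ and $\varphi_H^t(B)$.
\end{thm}

\begin{remark}
These theorems do not confine individual orbits, so they are consistent with Arnold diffusion. Section~\ref{sec:examples} shows that the exponent in \eqref{eq:main} is optimal, and that \eqref{eq:main} fails without convexity or without periodicity. We do not know whether a version of it holds for all steep Hamiltonians.
\end{remark}

\section{From the fibres to the total space}\label{sec:fibres}

In this section we reduce the estimate of $\gamma_P(g)$ to an estimate on translations. We first bound the minimax value of a family of functions in terms of its members.

\begin{lemma}\label{lem:glue}
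Let $S$ be quadratic at infinity over $X\times\T^n$, where $\dim X=m$, and let $S^x$ be its restriction over $\{x\}\times\T^n$. If $\ell_-(S^x)\ge a$ and $\beta(S^x)\le b$ for all $x\in X$, then
\[
\ell_-(S)\ge a-2(m+1)b .
\]
\end{lemma}

\begin{proof}
By letting $b$ decrease to its given value, we may assume that $\beta(S^x)<b$ for all $x$. For an open set $V\subset X$, write $H^*(V;\lambda)$ for the group of the restriction of $S$ over $V\times\T^n$.

Call $V$ small if there is $x\in X$ with $\sup|S^y-S^x|<b/2$ for all $y\in V$. For such $V$, the inclusion of the sublevel pair at level $\lambda-2b$ into the one at level $\lambda$ factors through the inclusion
\[
V\times\{S^x<\lambda-\tfrac32b\}\subset V\times\{S^x<\lambda-\tfrac12b\},
\]
taken relative to very negative levels. By \eqref{eq:vanish} and the K\"unneth formula,
\begin{equation}\label{eq:small}
H^*(V;\lambda)\to H^*(V;\lambda-2b)\quad\text{is zero for all }\lambda\le a .
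\end{equation}
The same is true for any disjoint union of small open sets.

Using the open stars in the barycentric subdivision of a fine triangulation, cover $X$ by open sets $V_0,\dots,V_m$, each of which is a disjoint union of small open sets. Put $A_j=V_0\cup\dots\cup V_j$. We claim that $H^*(A_j;\lambda)\to H^*(A_j;\lambda-2(j+1)b)$ is zero for $\lambda\le a$. The case $j=0$ is \eqref{eq:small}. Let $j\ge1$, and restrict a class of $H^*(A_j;\lambda)$ to the level $\lambda-2jb$. It then vanishes over $A_{j-1}$ and over $V_j$. By the Mayer--Vietoris sequence, it is the coboundary of a class over $A_{j-1}\cap V_j$. This set is a disjoint union of small open sets, so that class vanishes when the level is lowered by another $2b$. This proves the claim. For $j=m$ it shows that $e$ vanishes at the level $a-2(m+1)b$.
\end{proof}

In the rest of this section and in the next one we take $P=0$, and we write $\ell_\pm$ for $\ell^0_\pm$. Let $\chi(I)$ be a compactly supported function which equals $1$ on a large ball around $0$. For $v\in\R^n$, let $\tau_v\in\G$ be the time-one map of $\chi(I)\langle v,I\rangle$. Over that ball it is the translation $(\theta,I)\mapsto(\theta+v,I)$. By \ref{F5}, $\ell_\pm(\tau_v)=0$. Hence \ref{F4} gives
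\begin{equation}\label{eq:easy}
|\ell_\pm(g^{-1}\tau_vg)|\le\gamma_0(g)\qquad\text{for all }g\in\G .
\end{equation}
The next lemma is a converse.

\begin{lemma}\label{lem:average}
Let $g\in\G$ be supported over the ball on which $\chi=1$. If $\ell_-(g^{-1}\tau_vg)\ge-\delta$ for all $v\in[-\frac12,\frac12]^n$, then $\gamma_0(g)\le(4n+5)\delta$.
\end{lemma}

\begin{proof}
Since $\tau_{-v}=\tau_v^{-1}$, we also have $\ell_+(g^{-1}\tau_vg)\le\delta$. Put $F=S^0_g$ and
\[
W(v,\theta,\xi,\xi')=F(\theta-v,\xi)-F(\theta,\xi'),\qquad(v,\theta)\in\T^n\times\T^n .
\]
The function $F(\theta-v,\xi)$ generates $\tau_vg(T_0)$. It has the normalization of $S^0_{\tau_vg}$, because an orbit of $\chi\langle v,I\rangle$ inside $T_0$ has zero action. By \ref{F6} and \ref{F7}, we get $\ell_-(W^v)\ge-\delta$ and $\beta(W^v)\le2\delta$ for all $v\in\T^n$. Lemma~\ref{lem:glue} gives $\ell_-(W)\ge-(4n+5)\delta$.

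In the coordinates $(\theta-v,\theta)$, the function $W$ is the sum of $F$ and $-F$ in separate variables. Its unit restricts to the cross product of the two units on a product of sublevel pairs. Therefore $\ell_-(W)\le\ell_-(F)+\ell_-(-F)=-\gamma_0(g)$.
\end{proof}

\section{Local closed-open morphisms}\label{sec:co}

Since $\mathcal{CO}$ preserves the unit, we have $c_-(\psi)\le\ell_-(\psi)$. This inequality is of no use when the Hamiltonian is very negative somewhere far from $T_0$. In this section we replace the closed unit by a class which lives in a single well. We begin by transporting classes along a path.

\begin{lemma}\label{lem:transport}
Let $\psi_s$, $0\le s\le1$, be a smooth path in $\G$ whose Hamiltonian $F_s$ is nonnegative at the fixed points of $\psi_s$. Let $\nu>0$, and put $\widehat S(s,z)=\widehat S_s(z)=S_{\psi_s}(z)+\nu s$. Then the sets $\{\widehat S<\lambda\}$ deformation retract onto $\{0\}\times\{S_{\psi_0}<\lambda\}$, simultaneously for all $\lambda$.
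\end{lemma}

\begin{proof}
By \ref{F2}, $\partial_s\widehat S\ge\nu$ wherever $\nabla_z\widehat S=0$. Also, $\partial_s\widehat S$ is bounded and $|\nabla_z\widehat S|\to\infty$ at infinity. Hence $\partial_s\widehat S+C|\nabla_z\widehat S|^2>0$ everywhere if $C$ is large. The vector field $-\partial_s-C\nabla_z\widehat S$ has linear growth and decreases $\widehat S$. Follow its flow until $s=0$.
\end{proof}

\begin{prop}\label{prop:co}
Let $\rho,\delta,M>0$, and let $K(I)$ be a smooth compactly supported function with
\[
K\ge-\delta\ \text{ for }|I|\le\rho,\qquad K\ge M\ \text{ for }|I|=\rho .
\]
Let $\psi_s$ be a path as in Lemma~\ref{lem:transport}, with $\psi_0=\varphi_K^1$. If $|\ell_\pm(\psi_s)|\le M/10$ for all $s$, then $\ell_-(\psi_s)\ge-\delta$ for all $s$.
\end{prop}

\begin{proof}
Fix $0<\nu<M/10$, and let $\widehat S$ be as in Lemma~\ref{lem:transport}. We construct a closed class, compute its image under $\mathcal{CO}$, and then compare levels.

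\medskip\noindent\textbf{Step 1: The class of the well.}
The subset $\{K<M\}$ of $\T^n\times S^n$ does not meet $\{|I|=\rho\}$. So the indicator function of its part in $\{|I|<\rho\}$ defines a class in $H^0(K;M)$. This class vanishes at the level $-\delta$, and its restriction over $I=0$ is the unit. By the uniqueness in \ref{F1}, there is a class $\sigma_0\in H^i(S_{\psi_0};M)$ with the same two properties.

By Lemma~\ref{lem:transport}, $\sigma_0$ extends to a class $\widehat\sigma$ on the sublevel pair of $\widehat S$ at the level $M$, and $\widehat\sigma$ vanishes at the level $-\delta$. Let $\sigma_s\in H^i(\widehat S_s;M)$ be its restriction to the slice with parameter $s$.

\medskip\noindent\textbf{Step 2: Its closed-open image is the unit.}
Let $\widehat S^0_s$ be the restriction of $\widehat S_s$ over $I=0$. By the hypothesis and \ref{F7},
\[
\beta(\widehat S_s^0)\le M/5,\qquad\ell_-(\widehat S^0_s)<M/5 .
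\]
By the first inequality, the restriction of $\mathcal{CO}(\sigma_s)$ to the level $M/2$ comes from $H^i(\widehat S^0_s;\infty)=\{0,e\}$. By the second, $e$ is nonzero at all levels above $M/5$. So this restriction equals $a_se$ for a unique $a_s\in\Z/2\Z$. By Step 1, $a_0=1$.

Given $s$, take an interval $J$ around $s$ so short that
\[
J\times\{\widehat S^0_s<M/3\}\subset\{\widehat S<M/2\}.
\]
The restrictions of $\widehat\sigma$ to the slices of this product agree, by homotopy invariance, and so do the restrictions of the units. Hence $a_{s'}e=a_se$ in $H^i(\widehat S^0_s;M/3)$ for all $s'\in J$. Thus $a_s$ is locally constant, and $a_s=1$ for all $s$.

\medskip\noindent\textbf{Step 3: Conclusion.}
At the level $-\delta$ we now have $e=\mathcal{CO}(\sigma_s)=0$. Therefore $\ell_-(\psi_s)+\nu s\ge-\delta$. Let $\nu\to0$.
\end{proof}

\begin{remark}
The conclusion does not depend on $M$ or on the length of the path. This is the reason why errors do not accumulate in time.
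\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}

We deduce Theorem~\ref{thm1} from the following statement, which also applies to symmetries of $H$.

\begin{thm}\label{thm4}
Let $H$ be a compactly supported periodic Hamiltonian satisfying \ref{A1} and \ref{A2}. Let $g_s$, $0\le s\le1$, be a smooth path in $\G$ with $g_0=\mathrm{id}$. Suppose that each $g_s^{-1}\varphi_H^1g_s$ is the time-one map of a compactly supported Hamiltonian whose values on $T_P$ lie in $[E-\eta r,E]$. Then $\gamma_P(g_s)\le C_nr$ for all $s$.
\end{thm}

\begin{proof}
Translate the actions so that $P=0$. Since $\eta\le1$, there is a positive integer $q$ with $\sqrt n+1\le q\eta\le\sqrt n+2$. Choose $p\in\Z^n$ such that $w=q\omega-p$ lies in $[-\frac12,\frac12]^n$. Put
\[
\delta=2(\sqrt n+2)r,\qquad M=10(4n+7)\delta,\qquad\rho=M+\delta=C_nr .
\]
Choose the cutoff function $\chi$ to be $1$ on a ball of radius greater than $\rho$, over which $H$ and all the $g_s$ are supported.

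Let $\alpha$ be the time-one map of $-\chi(I)(\langle p,I\rangle+qE)$. It preserves $I$, and it is the identity over this ball because $p\in\Z^n$. So $\alpha$ commutes with every $g_s$. For $v\in[-\frac12,\frac12]^n$, put
\[
\Psi_v=\alpha\circ\varphi_H^q\circ\tau_v .
\]

\medskip\noindent\textbf{Step 1: A path from a well to $\Psi_v$.}
Choose a smooth compactly supported function $h_0(I)$ such that
\[
\min_{t,\theta}H(t,\theta,I)-\eta r\le h_0(I)\le\min_{t,\theta}H(t,\theta,I).
\]
For $0\le u\le1$, put $H_u=(1-u)h_0+uH$, and consider the path $\alpha\circ\varphi_{H_u}^q\circ\tau_v$. Its Hamiltonian in the parameter $u$ is an integral of $\partial_uH_u=H-h_0$ along orbits, so it is nonnegative. The path ends at $\Psi_v$. It starts at the time-one map of
\[
K(I)=qh_0(I)+\chi(I)\big(\langle v-p,I\rangle-qE\big).
\]
By \ref{A2} and $|w+v|\le\sqrt n$, for $|I|\le\rho$ we have
\[
K(I)\ge q\eta\,(|I|-2r)+\langle w+v,I\rangle\ge|I|-\delta .
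\]
Thus $K$ satisfies the conditions of Proposition~\ref{prop:co}.

On $T_0$, the Hamiltonians of $\alpha$ and $\tau_v$ equal $-qE$ and $0$, and $H_u$ takes values in $[E-2\eta r,E]$. By \ref{F4} and \ref{F5}, the invariants $\ell_\pm$ lie in $[-\delta,0]$ along the whole path.

\medskip\noindent\textbf{Step 2: Conjugation.}
We continue with the path $g_s^{-1}\Psi_vg_s$. If $g_s^{-1}$ is generated by $G_s$, then this path is generated by $G_s-G_s\circ(g_s^{-1}\Psi_vg_s)^{-1}$, which vanishes at the fixed points. Write
\begin{equation}\label{eq:factor}
g_s^{-1}\Psi_vg_s=\Phi_s\circ(g_s^{-1}\tau_vg_s),\qquad\Phi_s=\alpha\circ(g_s^{-1}\varphi_H^1g_s)^q .
\end{equation}
Here we used the periodicity of $H$, in the form $\varphi_H^q=(\varphi_H^1)^q$. The hypothesis on $g_s$, together with \ref{F4} and \ref{F5}, gives
\begin{equation}\label{eq:Phi}
-\delta\le\ell_\pm(\Phi_s)\le0 .
\end{equation}
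By \eqref{eq:easy}, \eqref{eq:factor} and \eqref{eq:Phi},
\begin{equation}\label{eq:rough}
|\ell_\pm(g_s^{-1}\Psi_vg_s)|\le\delta+\gamma_0(g_s).
\end{equation}

\medskip\noindent\textbf{Step 3: A bound that improves itself.}
Suppose that $\gamma_0(g_s)\le(4n+6)\delta$ for $0\le s\le s_1$. Then the right side of \eqref{eq:rough} is at most $M/10$ on this interval. So Proposition~\ref{prop:co} applies to the concatenation of the paths in Steps 1 and 2, smoothly reparametrized. It gives $\ell_-(g_s^{-1}\Psi_vg_s)\ge-\delta$ for $s\le s_1$. By \ref{F4}, \eqref{eq:factor} and \eqref{eq:Phi},
\[
\ell_-(g_s^{-1}\tau_vg_s)\ge-\ell_+(\Phi_s)+\ell_-(g_s^{-1}\Psi_vg_s)\ge-\delta .
\]
This holds for every $v\in[-\frac12,\frac12]^n$. Lemma~\ref{lem:average} now gives $\gamma_0(g_s)\le(4n+5)\delta$ for $s\le s_1$.

The function $\gamma_0(g_s)$ is continuous and vanishes at $s=0$. By what we have just shown, it can never reach $(4n+6)\delta$. Hence $\gamma_0(g_s)\le(4n+5)\delta\le C_nr$ for all $s$.
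\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $t$, and put $g_s=(\varphi_H^{st})^{-1}$. By periodicity,
\[
g_s^{-1}\varphi_H^1g_s=\varphi_H^{st+1}\circ(\varphi_H^{st})^{-1}.
\]
This is the time-one map of $H$ with its time variable shifted by $st$. By \ref{A1} and \ref{A2}, that Hamiltonian takes values in $[E-\eta r,E]$ on $T_P$. Theorem~\ref{thm4} gives $\gamma_P(\varphi_H^t)=\gamma_P(g_1)\le C_nr$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
For the first item, take $E=E_0+\eps$, $\eta=\sqrt{\kappa\eps}$ and $r=3\sqrt{\eps/\kappa}$. Then \ref{A1} holds. Since $\frac\kappa2x^2\ge\eta x-\frac\eps2$ and $\eta r=3\eps$, so does \ref{A2}.

For the second item, put $\Lambda(x)=x+N\big((x-h(P))^2-h(P)^2\big)$. The Hessian of $\Lambda\circ h$ at $P$ is $h''(P)+2N\,dh(P)\otimes dh(P)$, which is positive definite for large $N$. The function $\Lambda\circ H$ has compact support. On the given region, it differs from $\Lambda\circ h$ by at most $2\eps$ if $\eps$ is small. As in the first item, $\Lambda\circ H$ satisfies \ref{A1} and \ref{A2} with $r=O(\sqrt\eps)$, provided that $C$ is large. Its flow commutes with the flow of $H$. Apply Theorem~\ref{thm4} to $\Lambda\circ H$ and $g_s=\varphi_H^{st}$.
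\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:box}]
Put $g=\varphi_H^t$ and $b=2C_nr$. Choose $u(\theta)\ge0$ supported in $\{|\theta-\theta_0|<a\}$, with $\max u=b$ and $|du|<2b/a$. Let $F=\chi_1(I)u(\theta)$, where $\chi_1$ equals $1$ for $|I-P|\le2b/a$ and is supported in $\{|I-P|<3b/a\}$. Then $F$ is supported in the box. The torus $\varphi_F^1(T_P)$ is $\{I=P-du\}$, and its normalized generating function is $u$. So $\ell^P_+(\varphi_F^1)=b$.

Suppose that $g(T_P)$ misses the box. Then $F\circ g$ vanishes on $T_P$, so $\ell^P_+(g^{-1}\varphi_F^1g)=0$ by \ref{F5}. By \ref{F4}, $b\le\gamma_P(g)\le C_nr$, which is false.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

We now apply Theorem~\ref{thm1} to all the tori at once.

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $b=3C_n\sqrt{\eps/\kappa}$, and note that $\eps\le b$. The map $\psi=\varphi_H^t\varphi_G^{-t}$ belongs to $\G$. Given $P$, multiply $H$ and $G$ by a cutoff function of $I$ which equals $1$ on a sufficiently large ball. This does not change $\psi$. By \ref{F4} and \ref{F5},
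\begin{equation}\label{eq:shift}
\ell_\pm^P(\psi)=\ell^P_\pm(\varphi_H^t)-tG(P),
\end{equation}
where the right side is computed after the cutoff. The case $G=h$ shows that $\ell^P_\pm(\varphi_H^t)$ does not depend on the cutoff and is continuous in $P$. By Corollary~\ref{cor:convex},
\begin{equation}\label{eq:gap}
\ell^P_+(\varphi_H^t)-\ell^P_-(\varphi_H^t)\le b\qquad\text{for all }P\text{ and }t .
\end{equation}

For positive integers $m$, the sequence $\ell_+^P(\varphi_H^m)$ is subadditive and $\ell_-^P(\varphi_H^m)$ is superadditive. After division by $m$ they have the same limit, by \eqref{eq:gap}. Call it $\overline H(P)$. Then
\begin{equation}\label{eq:sandwich}
\ell_-^P(\varphi_H^m)\le m\overline H(P)\le\ell^P_+(\varphi_H^m).
\end{equation}
By \eqref{eq:gap} and \eqref{eq:sandwich} the convergence is uniform, so $\overline H$ is continuous. By \ref{F5}, $|\overline H-h|\le\eps$, and $\overline H=h$ outside a compact set. By \ref{F4}, \eqref{eq:sandwich} holds for all $m\in\Z$.

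Write $t=m+s$ with $m\in\Z$ and $0\le s<1$. Then $\varphi_H^t=\varphi_H^s\varphi_H^m$, and $|\ell_\pm^P(\varphi_H^s)-s\overline H(P)|\le2\eps$ by \ref{F5}. Hence $|\ell^P_\pm(\varphi_H^t)-t\overline H(P)|\le3b$. Put $D=|t|\sup|G-\overline H|$. By \eqref{eq:shift}, \eqref{eq:gap} and \ref{F7},
\[
\ell_-(\pm S_\psi^P)\ge-3b-D,\qquad\beta(\pm S^P_\psi)\le b .
\]
These bounds also hold at $P=\infty$, where $S^P_\psi$ generates the zero section. Lemma~\ref{lem:glue}, applied to $S_\psi$ and to $-S_\psi$ with $X=S^n$, gives
\[
c_-(\psi)\ge-(2n+5)b-D,\qquad c_+(\psi)\le(2n+5)b+D .
\]
The theorem follows by subtraction.
\end{proof}

For Theorem~\ref{thm3} we need Viterbo's energy-capacity inequality \cite{V1}. We recall its proof in our setting.

\begin{lemma}\label{lem:ec}
If $\psi\in\G$ displaces a symplectically embedded ball $B$ of capacity $a$, then $\gamma(\psi)\ge a$.
\end{lemma}

\begin{proof}
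Let $F\ge0$ be supported in the interior of $B$ and depend only on $\pi|z|^2$, with slope in $(-1,0]$ and with critical values $0$ and $\max F$ only. We can take $\max F$ arbitrarily close to $a$. For $0<s\le1$, the only fixed points of $\varphi_F^s$ are the critical points of $F$, so $c_+(\varphi_F^s)\in\{0,s\max F\}$. It equals $s\max F$ for small $s$, and hence for $s=1$ by continuity.

The maps $\psi\varphi_F^s$ all have the same fixed points, none of which lies in $B$. By \ref{F2}, their generating functions have the same critical values. These form a set of measure zero, so $c_+(\psi\varphi_F^1)=c_+(\psi)$. Therefore
\[
\max F=c_+(\varphi_F^1)\le c_+(\psi^{-1})+c_+(\psi\varphi_F^1)=\gamma(\psi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that no torus $T_P$ meets both $B$ and $\varphi_H^t(B)$. Cut off $f$ outside a compact neighbourhood of the trajectory of $B$ between the times $0$ and $t$. This preserves the bound $|f|\le\eps$ and does not change $\varphi_H^t(B)$.

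Let $G$ be as in Theorem~\ref{thm2}. The ball $\varphi_G^t(B)$ meets the same tori as $B$, so it is displaced by $\varphi_H^t\varphi_G^{-t}$. By Lemma~\ref{lem:ec} and Theorem~\ref{thm2}, its capacity is at most $C_n'\sqrt{\eps/\kappa}+2|t|\sup|G-\overline H|$. Letting $G\to\overline H$ gives a contradiction.
\end{proof}

\section{Computations}\label{sec:examples}

We finish with three examples. Each Hamiltonian is to be cut off outside the region visited by $T_0$ during the time considered.

\paragraph{The exponent is optimal.}
Let $H_\eps=\frac12|I|^2+\eps\cos2\pi\theta_1$. The map $(\theta,I)\mapsto(\theta,\sqrt\eps I)$ sends $\varphi^s_{H_1}(T_0)$ to $\varphi_{H_\eps}^{s/\sqrt\eps}(T_0)$, and it multiplies $\gamma$ by $\sqrt\eps$. For a fixed small $s>0$, the torus $\varphi_{H_1}^s(T_0)$ is the graph of the differential of a nonconstant function. Hence $\sup_t\gamma_0(\varphi^t_{H_\eps})\ge c\sqrt\eps$, with $c>0$ independent of $\eps$.

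\paragraph{Nondegeneracy cannot replace convexity.}
Let $H=I_1I_2+\eps\cos2\pi\theta_1$. Along the orbits which start on $T_0$, we have $I_2=0$ and $\theta_1$ is constant. So $\varphi_H^t(T_0)$ is the graph of $-\eps t\,d(\cos2\pi\theta_1)$. At $t=1/(10\eps)$ it still lies in $\{|I|<1\}$, and its distance from $T_0$ is $1/5$.

\paragraph{Periodicity cannot be dropped.}
Let $h=\frac12|I|^2$, $u=\cos2\pi\theta_1$ and $H=h+\eps\,u\circ\varphi_h^{-t}$. Then $|H-h|\le\eps$ and $\varphi_H^t=\varphi_h^t\circ\varphi_u^{\eps t}$. Since $\varphi_h^t$ preserves $T_0$, we get $\gamma_0(\varphi_H^t)=2\eps|t|$. So without periodicity the elementary bound is attained for all time.

\begin{thebibliography}{99}

\bibitem{Al} P. Albers, A Lagrangian Piunikhin--Salamon--Schwarz morphism and two comparison homomorphisms in Floer homology, Int. Math. Res. Not. (2008).

\bibitem{Ar} V. I. Arnold, Instability of dynamical systems with several degrees of freedom, Soviet Math. Dokl. 5 (1964).

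\bibitem{BK} D. Bernstein and A. Katok, Birkhoff periodic orbits for small perturbations of completely integrable Hamiltonian systems with convex Hamiltonians, Invent. Math. 88 (1987).

\bibitem{Br} M. Brunella, On a theorem of Sikorav, Enseign. Math. 37 (1991).

\bibitem{Ch} G. Chen, Closed-open morphisms on periodic Floer homology, arXiv:2111.11891.

\bibitem{CHMSS} D. Cristofaro-Gardiner, V. Humili\`ere, C. Y. Mak, S. Seyfaddini and I. Smith, Quantitative Heegaard Floer cohomology and the Calabi invariant, Forum Math. Pi 10 (2022).

\bibitem{GT} Y. Ganor and S. Tanny, Floer theory of disjointly supported Hamiltonians on symplectically aspherical manifolds, Algebr. Geom. Topol. 23 (2023).

\bibitem{GV} S. Guillermou and N. Vichery, Viterbo's spectral bound conjecture for homogeneous spaces, arXiv preprint (2022).

\bibitem{Hu} V. Humili\`ere, On some completions of the space of Hamiltonian maps, Bull. Soc. Math. France 136 (2008).

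\bibitem{KS} A. Kislev and E. Shelukhin, Bounds on spectral norms and barcodes, Geom. Topol. 25 (2021).

\bibitem{LMS} L. Lazzarini, J.-P. Marco and D. Sauzin, Measure and capacity of wandering domains in Gevrey near-integrable exact symplectic systems, Mem. Amer. Math. Soc. 257 (2019).

\bibitem{Lo} P. Lochak, Canonical perturbation theory via simultaneous approximation, Russian Math. Surveys 47 (1992).

\bibitem{MO} D. Milinkovi\'c and Y.-G. Oh, Floer homology as the stable Morse homology, J. Korean Math. Soc. 34 (1997).

\bibitem{MVZ} A. Monzner, N. Vichery and F. Zapolsky, Partial quasimorphisms and quasistates on cotangent bundles, and symplectic homogenization, J. Mod. Dyn. 6 (2012).

\bibitem{N} N. N. Nekhoroshev, An exponential estimate of the time of stability of nearly integrable Hamiltonian systems, Russian Math. Surveys 32 (1977).

\bibitem{Se} S. Seyfaddini, Spectral killers and Poisson bracket invariants, J. Mod. Dyn. 9 (2015).

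\bibitem{Sh} E. Shelukhin, Symplectic cohomology and a conjecture of Viterbo, Geom. Funct. Anal. 32 (2022).

\bibitem{Si} J.-C. Sikorav, Probl\`emes d'intersections et de points fixes en g\'eom\'etrie hamiltonienne, Comment. Math. Helv. 62 (1987).

\bibitem{Th} D. Th\'eret, A complete proof of Viterbo's uniqueness theorem on generating functions, Topology Appl. 96 (1999).

\bibitem{V1} C. Viterbo, Symplectic topology as the geometry of generating functions, Math. Ann. 292 (1992).

\bibitem{V2} C. Viterbo, Symplectic homogenization, J. \'Ec. polytech. Math. 10 (2023).

\bibitem{V3} C. Viterbo, Inverse reduction inequalities for spectral numbers and applications, arXiv preprint (2022).

\end{thebibliography}

\end{document}
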